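# Tight Bounds for Subsequence Matching with Generalised Gap Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manea, Richardsen and Schmid gave two algorithms for embedding a pattern of length $m$ into a text of length $n$ under $K$ generalised gap constraints. The first takes time $O(m^2n^{k+1})$ when the constraint graph has vertex separation number $k$. The second takes time $O(n^\omega K)$ when the constraints do not intersect. Their conditional lower bound is essentially $n^2K$.

We improve the first bound to $\tilde O(mn^k)$ for semilinear constraints and for fixed-size automata, and prove this optimal for every $k$ under the $(k+1)$-OV hypothesis. For arbitrary automata we obtain $mn^{k+1/(4(k-1))+o(1)}$.

We sharpen the second bound to $O(n^2K+n^\omega B)$ for a structural parameter $B<K$, and raise the worst-case lower bound for regular constraints to a matching $n^\omega K$. This lower bound is unconditional for arithmetic circuits. It holds for counting under the triangle hypothesis. For decision with $K\le n^{(3-\omega)/2}$, it holds unless monochromatic triangles can be detected faster.

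## 1. Introduction

### 1.1 The problem

An instance of **Match** consists of a text $w$ of length $n$, a pattern $p$ of length $m\le n$, and $K\ge1$ constraints $(a,b,L)$. Here $1\le a<b\le m$, $L$ is a language, and each pair $(a,b)$ carries at most one constraint. A *valid embedding* is an increasing map $e:[m]\to[n]$ such that $w[e(j)]=p[j]$ for all $j$, and
$$w[e(a)+1\,..\,e(b)-1]\in L\qquad\text{for every constraint }(a,b,L).$$
The task is to decide whether a valid embedding exists.

A constraint is *regular* if $L$ is given by a DFA. It is *semilinear* if $L=\{u:|u|\in S\}$ for a semilinear set $S$, whose size is the number of integers describing it.

The constraints are *non-intersecting* if any two of the intervals $[a,b-1]$ are nested or disjoint.

The *constraint graph* $G$ has vertex set $[m]$, the path edges $\{j,j+1\}$, and an edge $\{a,b\}$ for each constraint. Its *vertex separation number* $\mathrm{vs}(G)$, which equals its pathwidth, is the least $k$ for which some vertex ordering has the following property: every prefix contains at most $k$ vertices with a neighbour outside the prefix.

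The paper [1] uses the graph $G^\circ$, which has the extra edge $\{1,m\}$. Since $\mathrm{vs}(G)\le \mathrm{vs}(G^\circ)$, our upper bounds also hold for its parameter.

Let $\omega$ be the matrix multiplication exponent in characteristic zero. Let $M(n)\le n^{\omega+o(1)}$ be the time to multiply Boolean $n\times n$ matrices. It is now known that $\omega\le 9/4$ [5], and equality has been announced [6]. We use the equality only in numerical illustrations.

### 1.2 Previous results

The best bounds I know for these classes are due to Manea, Richardsen and Schmid [1, Section 5]. Omitting an additive preprocessing term for automata, they prove:

* time $O(m^2n^{k+1})$ if $\mathrm{vs}(G^\circ)\le k$;
* time $O(M(n)K)$ for non-intersecting constraints;
* no $O(n^gK^h)$-time algorithm with $g+h<3$ for non-intersecting constraints, under SETH.

They point out that the last two bounds do not match. Refutations of SETH have since been announced [8]. However, their reduction starts from 3-OV, and the OV hypotheses remain open [9].

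For constraints between consecutive positions only, Day et al. [2] give tight bounds. Amarilli et al. [3] give an efficient algorithm for arbitrary constraint graphs when the languages are *left-convex*, which is an incomparable restriction. For fixed pattern graphs of bounded pathwidth, Bringmann and Slusallek [4] speed up subgraph detection by rectangular matrix multiplication. We use their idea in Theorem 1(c).

### 1.3 Hypotheses

Each hypothesis says that the stated running time is impossible for every $\varepsilon>0$.

* **$\ell$-OV.** Given $\ell$ lists of $N$ vectors in $\{0,1\}^d$, decide in time $N^{\ell-\varepsilon}\mathrm{poly}(d)$ whether some choice of one vector per list has coordinatewise product zero.
* **Triangle.** Detect a triangle in an $N$-vertex graph in time $O(N^{\omega-\varepsilon})$.
* **Monochromatic Triangle.** Detect a monochromatic triangle in an edge-coloured $N$-vertex graph in time $O(N^{(3+\omega)/2-\varepsilon})$.

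The third is less standard than the others. It says that the algorithm of Vassilevska, Williams and Yuster [10] is optimal; see also [11]. I know of no improvement to its exponent except through $\omega$.

### 1.4 New results

**Theorem 1.** Fix $k\ge1$. If $\mathrm{vs}(G)\le k$, then Match can be solved in time

* **(a)** $O(mn^k\log n)$ for semilinear constraints;
* **(b)** $O(q\,mn^k)$ for DFAs with at most $q$ states;
* **(c)** $m\,n^{k+\sigma^2/(4(k-1))+o(1)}$ for DFAs with at most $n^\sigma$ states, where $k\ge2$ and $\sigma\in(0,1]$ is fixed. The bound for $\sigma=1$ holds without any restriction on the number of states.

Part (a), and part (b) for constant $q$, save a factor of about $mn$ over [1]. Part (c) always saves at least $mn^{3/4-o(1)}$. The next theorem shows that $mn^k$ is optimal for every polynomial relation between $m$ and $n$.

**Theorem 2.** Fix $k\ge1$. Suppose that, for some $\kappa\in(0,1]$ and $\varepsilon>0$, Match can be solved in time $O(n^{k+\kappa-\varepsilon})$ on instances with $\mathrm{vs}(G)\le k$ and $m\le n^\kappa$. Then both of the following hold.

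* The $(k+1)$-OV hypothesis is false.
* For some $\delta>0$, satisfiability of Boolean formulas of size $s$ with $v$ variables is decidable in time $2^{(1-\delta)v}\mathrm{poly}(s)$.

This is true even if $w$ is binary, $p=1^m$, and all constraints come from a finite family of semilinear (hence regular) languages depending only on $k$. For every $k\ge2$ it is also true with $G^\circ$ in place of $G$, for semilinear constraints of constant size.

Now let the constraints be non-intersecting. The *children* of a constraint are the maximal constraints properly contained in it. Call a constraint *tiled* if the intervals of its children cover its own interval, and put
$$B=\sum_{C\text{ tiled}}(\text{number of children of }C-1)<K .$$

**Theorem 3.** Match with non-intersecting regular or semilinear constraints can be solved in time $O(n^2K+M(n)B)$. In particular, if no two constraints share an endpoint, the time is $O(n^2K)$.

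We also consider two variants. In **#Match** one counts the valid embeddings modulo a given integer $\mu\le n^5$. In the algebraic variant each constraint is replaced by a matrix $X^{ab}$ of indeterminates, and one computes the *embedding polynomial*
$$P=\sum_{1\le e(1)<\dots<e(m)\le n}\ \prod_{(a,b)}X^{ab}[e(a),e(b)].$$
For non-intersecting constraints, both variants take $O(mn^2)+Kn^{\omega+o(1)}$ operations (Section 4).

Call an instance *cyclic* if its constrained pairs are $(1,2),\dots,(m-1,m)$ and $(1,m)$, with $m\ge4$. Cyclic instances are non-intersecting and have $K=m$, $B=K-2$ and $\mathrm{vs}(G^\circ)=2$.

**Theorem 4.** The following bounds hold already for cyclic instances. In (a) and (b) the constraints are regular over three letters, and the running times may include an extra term linear in the input size.

* **(a)** Assume the Monochromatic Triangle hypothesis. For no $\kappa\in(0,\frac{3-\omega}2]$ and $\varepsilon>0$ can Match be solved in time $O(n^{\omega+\kappa-\varepsilon})$ on instances with $K\le n^\kappa$. In particular, neither $n^{\omega+o(1)}K^{1-\varepsilon}$ nor $n^{\omega-\varepsilon}\mathrm{poly}(K)$ is achievable. Moreover, time $O(n^gK^h)$ with $g,h\ge0$ requires
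$$g+h\ge \frac{4(3+\omega)}{9-\omega}.$$
* **(b)** Assume $\omega>2$ and the Triangle hypothesis. For no $\kappa\in(0,1]$ and $\varepsilon>0$ can #Match be solved in time $O(n^{\omega+\kappa-\varepsilon})$ on instances with $K\le n^\kappa$. In particular, time $O(n^gK^h)$ with $g,h\ge0$ requires $g+h\ge\omega+1$.
* **(c)** Unconditionally, for $K\equiv1\pmod 3$ and $4\le K\le n/2$, every arithmetic circuit over $\mathbb C$ for $P$ has $\Omega(n^\omega K)$ gates.

For $\omega=9/4$, the bound $g+h\ge3$ of [1] becomes $28/9$ for decision and the optimal $13/4$ for counting. If $\omega=2$, the 3-OV bound of [1] is already tight. Theorem 4 also matches Theorem 1(c) for $k=2$ and arbitrary automata.

### 1.5 Conventions

We use the word RAM. As in [1], semilinear sets have size at most $n$ and DFAs have size at most $n^2$. Each semilinear set $S$ is tabulated on $[0,n]$ in time $O(n\cdot\mathrm{size}(S))$ [1]. The transitions of each DFA are stored in a lazily initialised array, which gives constant-time access. This preprocessing costs $O(Kn^2)$. It is absorbed by all our upper bounds except Theorem 1 with $k=1$, where its cost must be added.

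For an edge $\{a,b\}$ of $G$ with $a<b$, define the Boolean $n\times n$ matrix
$$E_{ab}[x,y]=\big[\,x<y\text{ and }w[x+1..y-1]\in L\,\big],$$
where $L=\Sigma^*$ for an unconstrained path edge. It can be written down in time $O(n^2)$. Let $E_{ba}$ be its transpose. For non-adjacent $a,b$, let $E_{ab}$ be the all-ones matrix.

A map $e:[m]\to[n]$ is a valid embedding exactly when all letters match and $E_{ab}[e(a),e(b)]=1$ on every edge. The path edges force $e$ to be increasing.

## 2. Proof of Theorem 1

The algorithm of [1] enumerates $k+1$ text positions at a time. We show that one of them can always be eliminated by multiplying vectors with a single matrix $E_{ab}$, and that such products are cheap.

We use Uznański's bound [7, Corollary 1.2]: for fixed $r\ge1$, a $q^r\times q$ matrix and a $q\times q$ matrix can be multiplied in $q^{r+1+1/(4r)+o(1)}$ operations. (Matrix multiplication exponents are symmetric in the three dimensions.)

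**Lemma 5.** Let $E=E_{ab}$ and $z\in\{0,1\}^n$. The Boolean products $zE$ and $Ez$ can be computed

1. in time $O(n)$ if the pair carries no constraint;
2. in time $O(n\log n)$ for a semilinear constraint;
3. in time $O(qn)$ for a DFA with $q$ states.

In the setting of Theorem 1(c), the products of $E$ with $n^{k-1}$ vectors take total time $n^{k+\sigma^2/(4(k-1))+o(1)}$.

*Proof.* We may assume $a<b$. Case 1 is a global, prefix or suffix OR. In case 2, $E[x,y]$ depends only on $y-x$, so both products are convolutions.

In case 3 we sweep over the text, as in [2]. Let the DFA have transition function $\Delta$, start state $s_0$ and accepting set $F$.

For $zE$, let $Q_y$ be the set of states reached from $s_0$ on the words $w[x+1..y-1]$ with $x<y$ and $z[x]=1$. Then $Q_1=\emptyset$, and $Q_{y+1}$ is $\Delta(Q_y,w[y])$, with $s_0$ added if $z[y]=1$. We have $(zE)[y]=1$ iff $Q_y\cap F\ne\emptyset$.

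For $Ez$, let $H_x$ be the set of states from which some word $w[x+1..y-1]$ with $y>x$ and $z[y]=1$ is accepted. Then $H_n=\emptyset$, and $H_{x-1}$ is $\{s:\Delta(s,w[x])\in H_x\}$, with $F$ added if $z[x]=1$. We have $(Ez)[x]=1$ iff $s_0\in H_x$. Each step of either sweep costs $O(q)$.

For the last claim, put $q=\lceil n^\sigma\rceil$ and cut the text into $O(n/q)$ segments of length at most $q$. In either sweep, consider the outputs inside a segment together with the state set leaving it. They are an OR-linear function of the state set entering the segment and the entries of $z$ inside it.

This function has a matrix of size at most $2q\times 2q$ that does not depend on $z$. Its entries are determined by $O(q)$ forward runs inside the segment: one from each state at the left end, and one from $s_0$ at each position. So the matrix is computed in time $O(q^2)$.

All $n^{k-1}$ vectors pass through a segment with one rectangular product. With $r=(k-1)/\sigma\ge1$, the total time is
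$$\frac nq\,q^{r+1+1/(4r)+o(1)}=n^{k+\sigma^2/(4(k-1))+o(1)}.$$
For an arbitrary DFA, write down $E$ and use one $n^{k-1}\times n$ by $n\times n$ product. ∎

For fixed $k$, an ordering $v_1,\dots,v_m$ witnessing $\mathrm{vs}(G)\le k$ can be found in linear time [19]. Let $W_t$ be the set of vertices among $v_1,\dots,v_t$ with a neighbour outside this prefix, so $|W_t|\le k$. All earlier neighbours of $v_t$ lie in $W_{t-1}$. In particular $K\le km$.

For $\varphi:W_t\to[n]$, let $T_t(\varphi)=1$ iff $\varphi$ extends to $v_1,\dots,v_t$ so that all letter and edge conditions on these vertices hold. Then $T_0=1$, and the single entry of $T_m$ is the answer.

Write $v=v_t$ and $W=W_{t-1}$, and define
$$Z(\varphi,y)=T_{t-1}(\varphi)\wedge[w[y]=p[v]]\wedge\bigwedge_{u\in W}E_{uv}[\varphi(u),y].$$
The table $T_t$ arises from $Z$ by taking the OR over the variables in $D=(W\cup\{v\})\setminus W_t$.

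If $|W|<k$, we tabulate $Z$ and obtain $T_t$ in time $O(n^k)$.

If $|W|=k$, then $D\neq\emptyset$. It suffices to eliminate one variable of $D$, since the resulting table has $n^k$ entries and the others can be eliminated by scanning it. There are two cases.

*Case 1: $D$ contains some $u\in W$.* For each of the $n^{k-1}$ assignments $\psi$ to $W\setminus\{u\}$, form the vector $z[x]=T_{t-1}(\psi,u\mapsto x)$. Then
$$\bigvee_x Z((\psi,u\mapsto x),y)=(zE_{uv})[y]\wedge[w[y]=p[v]]\wedge\bigwedge_{u'\in W\setminus\{u\}}E_{u'v}[\psi(u'),y].$$

*Case 2: $D=\{v\}$.* Choose any $u\in W$. For each assignment $\psi$ to $W\setminus\{u\}$, form
$$z[y]=[w[y]=p[v]]\wedge\bigwedge_{u'\in W\setminus\{u\}}E_{u'v}[\psi(u'),y].$$
Then
$$\bigvee_y Z((\psi,u\mapsto x),y)=T_{t-1}(\psi,u\mapsto x)\wedge(E_{uv}z)[x].$$

Individual entries of the matrices are needed only when $k\ge2$, and then we can afford to tabulate them. So each of the $m$ steps costs $O(n^k)$ plus at most $n^{k-1}$ vector products with one matrix. Lemma 5 gives all three bounds. ∎

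## 3. Proof of Theorem 2

### 3.1 The source problem

Fix a finite set $\Lambda$ and a complete DFA $\mathcal A$ over the alphabet $\Lambda^{k+1}$, with transition function $\Delta$, start state $s_0$ and accepting set $F$.

In the *tuple problem* we are given lists $X_0,\dots,X_k$ of words in $\Lambda^d$. We ask for words $x_i\in X_i$ such that $\mathcal A$ accepts the sequence of columns $(x_0[j],\dots,x_k[j])$, $j=1,\dots,d$.

The $(k+1)$-OV problem is the case where $\Lambda=\{0,1\}$ and $\mathcal A$ rejects iff it sees an all-ones column.

Formula satisfiability also reduces to a tuple problem, in the manner of [18]. By formula balancing and Barrington's theorem [17], a formula of size $s$ can be converted in polynomial time into $d=\mathrm{poly}(s)$ instructions. Each instruction reads one variable and selects an element of $S_5$. The product of the selected elements determines the value of the formula.

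Split the $v$ variables into $k+1$ equal groups, adding dummy variables if necessary. For each assignment to group $i$, put one word into $X_i$. Its $j$th letter is the element selected by instruction $j$ if that instruction reads group $i$, and the identity otherwise. The automaton multiplies all the letters. The lists have size $O(2^{v/(k+1)})$.

In both cases we can pad so that $d$ is even.

**Lemma 6.** Let $d\ge2$ be even, $X_0=(a_1,\dots,a_R)$, and $|X_i|=N$ for $i\ge1$. In time $O((N+R)d)$ one can construct an equivalent Match instance with $m=kRd$, $n=O((N+R)d)$ and $\mathrm{vs}(G)\le k$. The text is binary, $p=1^m$, and the constraints are semilinear and come from a finite family depending only on $k$ and $\mathcal A$.

### 3.2 Proof of Lemma 6

We first describe the instance using cells and labels, and then encode it in binary. As in [1], the unused parts of the pattern are absorbed by padding.

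**Labels.** A *record* is either one of the two *idle* symbols $\vdash,\dashv$, or an *active* record $(s,c)$, where $s$ is a state of $\mathcal A$ and $c=(c_0,\dots,c_k)\in\Lambda^{k+1}$.

Let $\theta(1)=0$, and let $\theta(j)=1+(j\bmod 2)$ for $2\le j\le d$. A *label* is a triple $(i,\theta,\rho)$, where $i\in[k]$, $\theta\in\{0,1,2\}$ and $\rho$ is a record. There are constantly many labels.

**Text.** The text has $k$ rows. Row $i$ consists of $R$ blocks of kind $\vdash$, then one block for each $x\in X_i$, then $R$ blocks of kind $\dashv$. Each block has $d$ *cells*, and each cell *offers* a set of labels.

* Cell $j$ of a block of kind $\rho\in\{\vdash,\dashv\}$ offers only $(i,\theta(j),\rho)$.
* Cell $j$ of the block of $x$ offers all labels $(i,\theta(j),(s,c))$ with $c_i=x[j]$.

**Pattern.** The pattern positions are the triples $(i,r,j)\in[k]\times[R]\times[d]$. They form a $k\times Rd$ grid whose columns $(r,j)$ are ordered lexicographically. The positions with a fixed $r$ form *gadget* $r$.

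Each position must be assigned a cell and a label offered by that cell. Position $(i,r,j)$ may use only labels $(i,\theta(j),\rho)$, subject to these rules:

* $\rho={\vdash}$ requires $r<R$, and $\rho={\dashv}$ requires $r>1$.
* $\rho=(s,c)$ requires $c_0=a_r[j]$. It also requires $s=s_0$ if $j=1$, and $\Delta(s,c)\in F$ if $j=d$.

The grid edges impose the following conditions.

* A *rung* joins $(i,r,j)$ and $(i+1,r,j)$. The two records must be equal.
* A *step* joins $(i,r,j)$ and $(i,r,j+1)$. The second cell must immediately follow the first in its row. The records must be $(\vdash,\vdash)$, $(\dashv,\dashv)$, or of the form $((s,c),(\Delta(s,c),c'))$.
* A *jump* joins $(i,r,d)$ and $(i,r+1,1)$. The records must not be $(\vdash,\dashv)$.

Every position lies on an edge, so we can fold the rules for positions into the edge conditions. Each edge then has a set of permitted label pairs. The two labels of a permitted pair always differ, either in $i$ or in $\theta$.

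**Linear order.** In both text and pattern, list the rows in the order $1,\dots,k$, reversing every even row. Consecutive pattern positions are then neighbours in the grid, so $G$ is exactly the grid.

Order its vertices column by column, with increasing row index inside each column. In any prefix, only the last vertex of each row can have a neighbour outside the prefix. Hence $\mathrm{vs}(G)\le k$.

**Completeness.** Suppose $(a_{r^*},x_1,\dots,x_k)$ is accepted. In row $i$, send gadget $r$ to the $r$th $\vdash$-block if $r<r^*$, to the block of $x_i$ if $r=r^*$, and to the $r$th $\dashv$-block if $r>r^*$. Give column $j$ of gadget $r^*$ the record $(s,c)$, where $c$ is the $j$th input column and $s$ is the state of $\mathcal A$ before reading it. This assignment is increasing and satisfies every condition.

**Soundness.** Suppose all conditions hold. By the rungs and steps, every gadget is entirely $\vdash$, entirely $\dashv$, or entirely active. Gadget $1$ is not $\dashv$, gadget $R$ is not $\vdash$, and a $\vdash$-gadget is never directly followed by a $\dashv$-gadget. So some gadget $r$ is active.

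Position $(i,r,1)$ has an active label with row $i$ and $\theta=0$. It therefore lies in the first cell of the block of some $x_i\in X_i$. By the steps, $(i,r,j)$ lies in cell $j$ of that block. By the rungs, the common record of column $(r,j)$ has $c=(a_r[j],x_1[j],\dots,x_k[j])$. The states in these records form an accepting run of $\mathcal A$.

**Binary encoding.** Number the labels $1,\dots,\gamma$ and put $\tau=2^{\gamma+1}$. Encode a cell as the word of length $\tau$ that has a $1$ at offset $2^\ell$ for each offered label $\ell$, and $0$ elsewhere. Reversing a row reverses only the order of its cells. An embedding of $1^m$ now gives each pattern position a cell and an offered label.

If positions $a<b$ receive labels $\ell,\ell'$ in cells at distance $t$, then
$$e(b)-e(a)=t\tau+2^{\ell'}-2^{\ell}.$$
The numbers $2^{\ell'}-2^\ell$ with $\ell\ne\ell'$ are distinct, nonzero, and smaller than $\tau/2$ in absolute value. So they are distinct and nonzero modulo $\tau$.

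On a rung or a jump, require $e(b)-e(a)\equiv2^{\ell'}-2^\ell\pmod\tau$ for some permitted pair $(\ell,\ell')$, written in pattern order. This holds exactly when the actual label pair is permitted.

On a step, require $e(b)-e(a)=\tau+2^{\ell'}-2^\ell$ for some permitted pair. This additionally forces $t=1$.

These are conditions on the gap length $e(b)-e(a)-1$, and they come from a fixed finite family of semilinear sets. ∎

### 3.3 The closing edge

For even $k$, pattern positions $1$ and $m$ both lie in the first column. The same ordering then shows $\mathrm{vs}(G^\circ)\le k$.

For odd $k\ge3$ we change the layout of the last two rows. Row $k-2$ ends in the last column. From there, traverse rows $k-1$ and $k$ together, from the last column to the first, alternating between the orders $(k-1,k)$ and $(k,k-1)$. This is again a Hamiltonian path of the grid, and it ends in the first column. Hence $\mathrm{vs}(G^\circ)\le k$.

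Since $d$ is even, every gadget visits its pairs $(i,j)\in\{k-1,k\}\times[d]$ in the same order $u_1,\dots,u_{2d}$. Rearrange the text cells of these two rows as follows.

1. Write $R$ copies of the sequence of $\dashv$-cells for $u_1,\dots,u_{2d}$.
2. For each $u_t=(i,j)$ in turn, write a *zone* consisting of cell $j$ of each of the $N$ words of $X_i$, in list order.
3. Write $R$ copies of the sequence of $\vdash$-cells for $u_1,\dots,u_{2d}$.

For a step between pattern positions $a<b$ in these rows, replace the cell distance $1$ by $b-a$ for idle label pairs, and by $(b-a)N$ for active pairs. The label pair is determined by the residue modulo $\tau$, so this is again a length constraint. It allows constantly many lengths.

The assignment in the completeness proof has exactly these distances. For soundness, position $(i,r,1)$ of an active gadget lies in the zone of $(i,1)$. Each step moves to the same index in the zone of the next coordinate, so row $i$ again reads a single word $x_i$. The rest of the proof is unchanged.

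### 3.4 Running time

Let all $k+1$ lists have size $N$. Split $X_0$ into $O(N^{1-\kappa})$ lists of size at most $\lceil N^\kappa\rceil$, and apply the construction to each. Append zeros to each text so that $m\le n^\kappa$. Length $n=N\,\mathrm{poly}(d)$ suffices.

Building and solving all the instances takes time
$$N^{1-\kappa}\big(N+N^{k+\kappa-\varepsilon}\big)\mathrm{poly}(d)\le N^{k+1-\min(\varepsilon,\kappa)}\mathrm{poly}(d).$$
Both conclusions follow from Section 3.1. ∎

## 4. Proof of Theorem 3

We start from the recurrence of [1]. For a constraint $C$ on $(a,b)$, let $A_C[x,y]=1$ iff $p[a..b]$ has an embedding with $a\mapsto x$ and $b\mapsto y$ that satisfies $C$ and all constraints inside it. Put
$$S_j[x,y]=[\,x<y,\ w[x]=p[j],\ w[y]=p[j+1]\,].$$

The interval $[a,b-1]$ is partitioned into the intervals of the children of $C$ and the uncovered indices. From left to right, list $A_{C'}$ for each child $C'$ and $S_j$ for each uncovered index $j$. Call these matrices $F_1,\dots,F_s$. Every constraint properly inside $C$ is a child or lies inside one, so
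$$A_C=E_{ab}\wedge(F_1F_2\cdots F_s).\tag{1}$$

If $C$ is tiled, we evaluate (1) with $s-1$ matrix products. These cost $O(M(n)B)$ in total.

If $C$ is not tiled, we need no matrix product. Some factor is an $S_j$, so write the product as $US_jV$, where $U$ or $V$ may be the identity. Define
$$f(x)=\min\{u:U[x,u]=1,\ w[u]=p[j]\},$$
$$f'(y)=\max\{v:V[v,y]=1,\ w[v]=p[j+1]\},$$
with $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. Then
$$(US_jV)[x,y]=1\iff f(x)<f'(y).$$

We compute $f$ without forming $U$. Start with the vector whose entry at $u$ is $u$ if $w[u]=p[j]$, and $\infty$ otherwise. For each factor $F$ of $U$, from right to left, replace the current vector $z$ by
$$x\mapsto\min\{z[u]:F[x,u]=1\}.$$
This costs $O(n^2)$ for the matrix of a child, and $O(n)$ for a factor $S_i$ by suffix minima. The vector $f'$ is computed symmetrically. Then $A_C$ is filled in time $O(n^2)$.

Finally, partition $[1,m-1]$ into the maximal constraints and the uncovered indices. Multiply the all-ones vector through the corresponding factors, and accept iff the result is nonzero.

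Each constraint and each index occurs as a factor exactly once. The work outside the matrix products is therefore $O(n^2K+nm)=O(n^2K)$. ∎

**Counting and circuits.** Equation (1) remains valid over any commutative ring when $\wedge$ is read as the entrywise product, because an embedding splits uniquely at the endpoints of the factors. Multiplying by $S_j$ costs $O(n^2)$ operations by prefix sums, and multiplying by the matrix of a constraint costs $n^{\omega+o(1)}$. This gives the bound $O(mn^2)+Kn^{\omega+o(1)}$ for #Match. Replacing $E_{ab}$ by $X^{ab}$ and dropping the letter tests gives circuits of that size for $P$.

## 5. Proof of Theorem 4

### 5.1 Packing independent triangle instances into one cycle

Let $(A_{r,1},A_{r,2},A_{r,3})$, $r\in[R]$, be triples of $N\times N$ matrices, and put
$$\Phi=\sum_{r=1}^R\operatorname{tr}(A_{r,1}A_{r,2}A_{r,3}).$$
Giving each triple its own part of the text would need length about $RN$. The next lemma makes all triples share $O(N+R)$ positions.

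**Lemma 7.** Let $m=3R+1$ and $\nu=m+4N-1$. For any text length $n\ge\nu$, the expression $\Phi$ is obtained from the cyclic embedding polynomial by substituting $0$, $1$, or an entry of some $A_{r,t}$ for each variable.

*Proof.* For $j=3(r-1)+t$ with $t\in\{1,2,3\}$, define a $4N\times4N$ matrix $Y_j$, with rows and columns numbered from $0$. View it as a $4\times4$ array of $N\times N$ blocks indexed by $0,1,2,3$. Blocks $(0,0)$ and $(3,3)$ are the identity, block $(t-1,t)$ is $A_{r,t}$, and all other blocks are zero.

Each $Y_j$ is upper triangular, and
$$Y_{3r-2}Y_{3r-1}Y_{3r}=\begin{pmatrix}I&0&0&A_{r,1}A_{r,2}A_{r,3}\\0&0&0&0\\0&0&0&0\\0&0&0&I\end{pmatrix}.$$
Consequently, block $(0,3)$ of $Y_1\cdots Y_{m-1}$ is $\sum_rA_{r,1}A_{r,2}A_{r,3}$.

For $0\le\xi,\xi'<4N$, substitute
$$X^{j,j+1}[j+\xi,\ j+1+\xi']=Y_j[\xi,\xi'],$$
and set the other entries of $X^{j,j+1}$ to zero. Substitute
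$$X^{1,m}[u,v]=[\,v-u=m-1+3N\,].$$

Write $e(j)=j+\xi_j$. The map $e$ is increasing iff the sequence $(\xi_j)$ is nondecreasing. Since the $Y_j$ are upper triangular, this is automatic whenever $\prod_jY_j[\xi_j,\xi_{j+1}]\ne0$. The factor $X^{1,m}$ forces $\xi_m=\xi_1+3N$, and hence $\xi_1<N$. So the polynomial becomes
$$\sum_{x=0}^{N-1}(Y_1\cdots Y_{m-1})[x,3N+x]=\Phi.\qquad∎$$

**Lemma 8.** Suppose $R\le N$ and the $A_{r,t}$ are $0/1$ matrices with $z$ ones in total. In time $\tilde O(RN+z)$ one can construct a cyclic instance over $\{0,1,\#\}$ with regular constraints, $K=3R+1$ and $N\le n=O(N\log N)$, that has exactly $\Phi$ valid embeddings.

*Proof.* Take $m$ and $\nu$ from Lemma 7, so $\nu\le7N$. Let $\langle1\rangle,\dots,\langle\nu\rangle$ be distinct binary words of length $\lambda=\lceil\log_2\nu\rceil$. Set
$$w=\#\langle1\rangle\#\langle2\rangle\cdots\#\langle\nu\rangle,\qquad p=\#^m .$$
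Embeddings of $p$ correspond to increasing maps $[m]\to[\nu]$. The gap between the $u$th and the $v$th $\#$ is $\langle u\rangle\#\cdots\#\langle v-1\rangle$.

The matrix $X^{1,m}$ prescribes one exact gap length, which a DFA with $O(n)$ states checks.

For $X=X^{j,j+1}$ we build the following DFA. It first reads $\langle u\rangle$ in a trie, and the leaf of $u$ is accepting iff $X[u,u+1]=1$.

For each $u$ there is a second trie, containing the words $\langle v-1\rangle$ with $v\ge u+2$ and $X[u,v]=1$. The states at the ends of these words are accepting. Missing transitions on $0$ and $1$ lead to a rejecting waiting state for $u$, which loops on $0$ and $1$. The letter $\#$ leads to the root of this second trie from the leaf of $u$, from every state of the second trie, and from the waiting state.

This DFA accepts the gap between $u$ and $v$ iff $X[u,v]=1$. Its size is $O((\nu+z_j)\lambda)$, where $z_j$ is the number of ones in $Y_j$. Since $\sum_jz_j=O(RN+z)$, the claim follows from Lemma 7. ∎

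For fixed $\kappa\in(0,1]$ and large $N$, a batch of at most $\lfloor N^\kappa/4\rfloor$ triples gives an instance with $K\le n^\kappa$. Splitting into such batches proves the following.

**Corollary 9.** Suppose #Match can be solved on the instances of Lemma 8 with $K\le n^\kappa$ in time $O(n^{\omega+\kappa-\varepsilon})$ plus linear time. Then, for any $R\ge N^\kappa$ triples of $0/1$ matrices with $z$ ones in total, $\Phi$ can be computed in time
$$\tilde O(RN^{\omega-\varepsilon}+RN+z).$$
Under the same assumption for Match, one can decide in this time whether $\Phi>0$.

### 5.2 Part (a): decision

We use the heavy/light split of [10], as presented in [11]. Put $\kappa_0=(3-\omega)/2$. Take an edge-coloured graph on $N$ vertices, and let $t=\lceil N^{\kappa_0+\eta}\rceil$ for a constant $\eta\in(0,1/2]$ chosen below. Call a colour *heavy* if it has more than $N^2/t$ edges, and *light* otherwise. There are at most $t$ heavy colours.

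**Light colours.** Alon, Yuster and Zwick [12] detect a triangle in a graph with $z$ edges in time $z^{2\omega/(\omega+1)+o(1)}$. Applying this to each light colour costs in total
$$N^{2+o(1)}\left(\frac{N^2}{t}\right)^{\frac{\omega-1}{\omega+1}}=N^{\frac{3+\omega}2-\eta\frac{\omega-1}{\omega+1}+o(1)},$$
because $2-\kappa_0=(\omega+1)/2$. For every fixed $\eta>0$ this is polynomially below $N^{(3+\omega)/2}$.

**Heavy colours, first claim.** Suppose Match can be solved in time $O(n^{\omega+\kappa-\varepsilon})$ for some $\kappa\le\kappa_0$. We may assume $\varepsilon\le1$.

For each heavy colour take the triple $(A,A,A)$, where $A$ is its adjacency matrix. Pad with zero triples to obtain $t\ge N^\kappa$ triples. They contain $O(N^2)$ ones in total, and $\Phi>0$ iff some heavy colour contains a triangle. Corollary 9 decides this in time
$$\tilde O(tN^{\omega-\varepsilon}+N^2)=\tilde O\big(N^{\frac{3+\omega}2+\eta-\varepsilon}+N^2\big).$$
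With $\eta=\varepsilon/2$, this contradicts the hypothesis.

An $n^{\omega+o(1)}K^{1-\varepsilon}$ algorithm is excluded by taking $\kappa=\kappa_0$. An $n^{\omega-\varepsilon}\mathrm{poly}(K)$ algorithm is excluded by taking $\kappa$ small.

**Heavy colours, second claim.** Suppose Match can be solved in time $O(n^gK^h)$. Put $\beta=(\omega-1)/8$, so that
$$\kappa_0+3\beta=1-\beta=\frac{9-\omega}8 .$$
Split the vertices into $b=\lceil N^\beta\rceil$ groups of size at most $N'=\lceil N/b\rceil$. Each heavy colour and each ordered triple of groups give a triple of $N'\times N'$ blocks of that colour's adjacency matrix.

There are at most $tb^3=O(N^\eta N')$ such triples. Each edge occurs in $O(b)$ of them, so they contain $O(N^{2+\beta})$ ones in total. Apply Lemma 8 to batches of $N'$ triples. The total time is
$$\tilde O\big(N^{\eta+(1-\beta)(g+h)}+N^{\eta+2(1-\beta)}+N^{2+\beta}\big).$$
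The last two exponents are smaller than $(3+\omega)/2$. If $g+h<4(3+\omega)/(9-\omega)$, then so is the first, for small enough $\eta$. This again contradicts the hypothesis. ∎

### 5.3 Part (b): counting

Splitting one triangle instance into all triples of blocks would give only the bound $n^\omega K^{\omega/3}$. We instead split it along a fast matrix multiplication algorithm. Björklund and Kaski [16] use this kind of splitting to count triangles and cliques in parallel.

Suppose #Match can be solved in time $O(n^{\omega+\kappa-\varepsilon})$. We may assume $\varepsilon<\omega-2$. By Corollary 9, for $R\ge N$ triples of $0/1$ matrices we can compute $\Phi$ in time $\tilde O(RN^{\omega-\varepsilon})$. The modulus loses no information, since each instance has at most $N^4<n^5$ valid embeddings.

The same bound holds for integer matrices with $O(\log N)$-bit entries. Write each matrix as a signed sum of $0/1$ matrices weighted by powers of two. By trilinearity, $O(\log^3N)$ evaluations on $0/1$ matrices suffice.

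By the definition of $\omega$, there are constants $b\ge2$ and $\rho$ with $b^2\le\rho\le b^{\omega+\varepsilon/2}$ such that $b\times b$ matrix multiplication has rank $\rho$ over $\mathbb Q$. Clearing denominators gives an integer $D\ge1$ and integer linear forms $\alpha_r,\beta_r,\gamma_r$ with
$$D\operatorname{tr}(XYZ)=\sum_{r=1}^{\rho}\alpha_r(X)\,\beta_r(Y)\,\gamma_r(Z)$$
for $b\times b$ matrices $X,Y,Z$. This is an identity between coefficients. Hence, for matrices made of $b\times b$ square blocks, with the forms applied blockwise,
$$D\operatorname{tr}(XYZ)=\sum_{r=1}^{\rho}\operatorname{tr}\big(\alpha_r(X)\,\beta_r(Y)\,\gamma_r(Z)\big).\tag{2}$$

Take a graph on $V$ vertices. Pad it to $N^2$ vertices, where $N=b^L=O(\sqrt V)$, and let $A$ be its adjacency matrix. Applying (2) recursively for $L$ levels writes $D^L\operatorname{tr}(A^3)$ as a sum $\Phi$ over $R=\rho^L$ triples of $N\times N$ integer matrices. Here $N^2\le R\le N^{\omega+\varepsilon/2}$, and the entries have $O(L)=O(\log N)$ bits.

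Level $i$ of the recursion has $O(\rho^iN^4/b^{2i})$ entries, which is $O(RN^2)$ because $\rho\ge b^2$. So all the triples are computed in time $\tilde O(RN^2)$.

We therefore obtain $\operatorname{tr}(A^3)$, which is six times the number of triangles, in time
$$\tilde O(RN^{\omega-\varepsilon})\le\tilde O(N^{2\omega-\varepsilon/2})=\tilde O(V^{\omega-\varepsilon/4}).$$
This contradicts the Triangle hypothesis, and even its weaker version for counting triangles. ∎

### 5.4 Part (c): arithmetic circuits

Circuits have gates $+,-,\times$ of fan-in two and may use arbitrary complex constants. We use three classical results.

1. If a polynomial can be computed with $s$ nonscalar multiplications, then all its first partial derivatives can be computed together with at most $3s$ (Baur and Strassen [13]).
2. A bilinear map computed with $s'$ nonscalar multiplications has tensor rank at most $2s'$ (Strassen [15]).
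3. For $N\ge2$, the direct sum of $R$ copies of $N\times N$ matrix multiplication has rank at least $RN^\omega$. This is a case of Schönhage's asymptotic sum inequality [14].

Let $K=m=3R+1\le n/2$ and $N=\lfloor(n-m+1)/4\rfloor=\Omega(n)$. We may assume that $n$ is large enough that $N\ge2$.

By Lemma 7, a circuit for $P$ with $s$ gates yields a circuit for $\Phi$ with at most $s$ multiplications, where all entries of the $A_{r,t}$ are independent variables. The derivatives of $\Phi$ with respect to the entries of the matrices $A_{r,3}$ are the entries of the $R$ independent products $A_{r,1}A_{r,2}$. The three results give $6s\ge RN^\omega$, so $s=\Omega(n^\omega K)$. ∎

## 6. What remains open

Two cases are not settled here.

* Theorem 4(a) and (b) use automata that grow with $n$. For non-intersecting semilinear or constant-size constraints with unbounded vertex separation number, the worst-case complexity still lies between $n^2K$ and $n^\omega K$.
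* For the decision problem, Theorem 4(a) matches the upper bound only when $K\le n^{(3-\omega)/2}$. For larger $K$, Lemma 8 gives a matching bound only under the further assumption that detecting a triangle in one of $R$ given $N$-vertex graphs requires time $RN^{\omega-o(1)}$.
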